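# Justness without Residuals

Claude

*Autonomous unpublished manuscript*

### A Short Proof that the Concurrency-Based and Coinductive Definitions Agree

**Abstract.** Van Glabbeek defined five concurrency relations for CCS and its extensions with broadcast communication and signals, and showed that each selects the same just paths as an earlier coinductive definition. His proof tracks what becomes of an enabled transition while other transitions occur. This paper gives a proof without such tracking. It consists of one coinduction and one structural induction, and handles all five relations at once. The same lemmas yield short proofs of the closure property of these relations, of feasibility, and of the agreement on abstract paths.

## 1 Introduction

A transition system lists the steps a distributed system can take. Before a liveness property can be evaluated, one must also decide which paths count as complete runs. *Justness* [4, 6, 7] is one such criterion. It rejects a path on which components that are able to proceed stand still forever.

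**Example 1.** Let $A\stackrel{\rm def}{=}a.A$, and consider the path of $(A\,|\,d.\mathbf 0)+e.\mathbf 0$ that performs $a$ forever. Does its first step interfere with $d$? On a *dynamic* view it does not, as $a$ and $d$ lie on different sides of a parallel composition. On a *static* view it does, as both resolve the same choice. Yet both views find the path unjust, unless the environment may block $d$: after one step the choice is gone, and $d$ is still waiting.

**Two definitions of justness.** In [6, 3] justness is defined by coinduction, through the decomposition of paths. In [7] it is defined from a concurrency relation between transitions. Van Glabbeek [5] supplies one dynamic and four static concurrency relations for CCS and its extensions. His main result is that all five lead to the coinductive notion [5, Theorems 2 and 3, Proposition 10 and Section 7.4]. This is Theorem 1 below. The result and the definitions involved are not ours. Our contribution is the proof.

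**The earlier proof.** The argument of [5] rests on *residuals*, there called possible successors: the variants of a transition that remain enabled after concurrent transitions have occurred. Their existence is derived from an "after" operation and a consistency lemma [5, Section 6]. One static relation is compared with the coinductive definition, using residuals and an inductive characterisation of that relation with eight clauses [5, Sections 11–12]. The other relations are reduced to this one by moving residuals along paths. For the dynamic relation this takes a further descent argument [5, Section 9].

**The present proof.** Residuals serve two purposes there, and can be avoided for both.

First, when complementary actions are left waiting from different moments onwards, they must be brought to a common state in order to synchronise. We record only the labels that are left waiting on *all sufficiently late* suffixes. Any two of these are available in a common state by definition.

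Second, a waiting transition changes shape when a choice around it is resolved. Instead of moving the transition forward, we remove the choice from the first state of the path. In Example 1 this gives a path of $A\,|\,d.\mathbf 0$ with the same tail. An induction hypothesis that asks only for *some* just suffix is insensitive to this change.

**Reading guide.** Sections 2–4 give the definitions and two elementary lemmas. Section 3 also states a convention on relabelling that is implicit in [5], and without which the theorem fails for one of the algebras. Section 5 proves the theorem. Sections 6 and 7, on which that proof does not depend, derive the accompanying results of [5]. No result of [5] is assumed.

## 2 Transition systems with concurrency

A labelled transition system has a set of states and a set $Tr$ of transitions. Each transition $t$ has a source, a target and a label $\ell(t)$, which need not determine it. A state *admits* the labels of the transitions of which it is the source.

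Among the labels we distinguish a set $Act$ of *actions*, a subset $Rec\subseteq Act$ of *receptive* actions, and a set $Em$ of *emissions*, disjoint from $Act$. Put
$$Tr^\bullet=\{t\mid \ell(t)\in Act\setminus Rec\},\qquad Tr^{s\bullet}=Tr^\bullet\cup\{t\mid\ell(t)\in Em\}.$$
A *blocking set* is a set $B$ with $Rec\subseteq B\subseteq Act\cup Em$.

A *path* is a sequence $P_0\,u_1\,P_1\,u_2\cdots$, infinite or ending in a state, where $u_i$ leads from $P_{i-1}$ to $P_i$ and is labelled by an action. A *suffix* may begin at any state of the path, including the first or the last.

Let ${\smile^\bullet}\subseteq Tr^{s\bullet}\times Tr$ be given. We say that $u$ *affects* $t$ when $t\smile^\bullet u$ fails.

**Definition 1.** A transition $t\in Tr^{s\bullet}$ *survives* a path $\pi$ if its source is the first state of $\pi$ and no transition of $\pi$ affects it. A path is *$B$-just* if every transition that survives one of its suffixes has its label in $B$.

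For $Em\subseteq B$ this is the justness of [5, 7], with blocking actions $B\cap Act$. The general case is called *sigjustness* in [5].

**Definition 2.** The system is a *labelled transition system with concurrency* (LTSC) if, for all $t\in Tr^\bullet$:

1. $t$ affects itself;
2. if $t$ survives a finite path, then some transition with label $\ell(t)$ leaving the last state of that path affects $t$.

## 3 CCS with broadcast communication or signals

Fix disjoint sets $\mathcal C$, $\mathcal B$ and $\mathcal S$ of handshake names, broadcast names and signals. Let
$$Act=\mathcal C\cup\bar{\mathcal C}\cup\{\tau\}\cup\mathcal B!\cup\mathcal B?\cup\mathcal S,\qquad Rec=\mathcal B?,\qquad Em=\bar{\mathcal S}.$$
The only other labels are the *discards* $b{:}$, for $b\in\mathcal B$. We let $\alpha$ range over $Act$ and $c$ over $\mathcal C\cup\bar{\mathcal C}\cup\mathcal S\cup\bar{\mathcal S}$, with $\bar{\bar c}=c$. The letter $\eta$ stands for such a $c$ or for $\tau$. For a set $D$ of labels, $\bar D=\{\bar c\mid c\in D\}$.

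Processes are generated by
$$P::=\mathbf 0\ \ \big|\ \ \alpha.P\ \ \big|\ \ \textstyle\sum_{i\in I}P_i\ \ \big|\ \ A\ \ \big|\ \ P\hat{\ }s\ \ \big|\ \ (P|P)\ \ \big|\ \ P\backslash L\ \ \big|\ \ P[f].$$
Here $s\in\mathcal S$ and $L\subseteq\mathcal C\cup\mathcal S$, and each identifier $A$ has a defining equation. Choice may be binary or infinitary. A relabelling $f$ maps each of $\mathcal C,\mathcal B,\mathcal S$ into itself, fixes $\tau$, and commutes with the bar and with the marks $!$, $?$ and $:$. Processes of the last three forms are called *static*.

An *argument* is a letter naming an operand. The *static* arguments $|_{\rm L}$, $|_{\rm R}$, $\backslash L$ and $[f]$ name the operands of static processes. The *dynamic* arguments are $+_j$, $A{:}$ and $\hat{\ }s$. For these we write
$$\textstyle\sum_{i\in I}P_i\rhd_{+_j}P_j\ \ (j\in I),\qquad A\rhd_{A:}P\ \ (A\stackrel{\rm def}{=}P),\qquad P\hat{\ }s\rhd_{\hat{\ }s}P.$$

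The operational rules are the following, together with the mirror image of (Par).

$$\text{(Ax)}\ \ \alpha.P\xrightarrow{\alpha}P\qquad P\hat{\ }s\xrightarrow{\bar s}P\hat{\ }s\qquad\quad
\text{(Dyn)}\ \ \frac{P_0\xrightarrow{\alpha}P'}{P\xrightarrow{\alpha}P'}\qquad\frac{P_0\xrightarrow{\bar s}P_0}{P\xrightarrow{\bar s}P}\quad(P\rhd_\iota P_0)$$

$$\text{(Par)}\ \ \frac{P\xrightarrow{\eta}P'}{P|Q\xrightarrow{\eta}P'|Q}\qquad
\text{(Comm)}\ \ \frac{P\xrightarrow{c}P'\quad Q\xrightarrow{\bar c}Q'}{P|Q\xrightarrow{\tau}P'|Q'}\qquad
\text{(Bro)}\ \ \frac{P\xrightarrow{b\sharp_1}P'\quad Q\xrightarrow{b\sharp_2}Q'}{P|Q\xrightarrow{b\sharp}P'|Q'}$$

$$\text{(Res)}\ \ \frac{P\xrightarrow{\ell}P'}{P\backslash L\xrightarrow{\ell}P'\backslash L}\quad(\ell\notin L\cup\bar L)\qquad\quad
\text{(Rel)}\ \ \frac{P\xrightarrow{\ell}P'}{P[f]\xrightarrow{f(\ell)}P'[f]}$$

In (Bro), $\sharp_1$ and $\sharp_2$ are not both $!$, and $\sharp$ is their maximum in the order ${:}<{?}<{!}$. The five algebras of [5] arise as follows.

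- **CCS** has $\mathcal B=\mathcal S=\emptyset$.
- **CCSS** has $\mathcal B=\emptyset$. Its two presentations write an emission as a predicate or as a loop. They have the same derivations and paths, so we treat them as one.
- **ABC** has $\mathcal S=\emptyset$ and guarded recursion: in the body of a defining equation, identifiers occur only under prefixes. An extra rule infers $P|Q\xrightarrow{b\sharp}P'|Q$ from $P\xrightarrow{b\sharp}P'$, under the side condition that $Q$ does not admit $b?$. Its mirror image is included too.
- **ABCd** is ABC with these two extra rules replaced by rules for loops labelled $b{:}$. The processes $\mathbf 0$ and $\alpha.P$ with $\alpha\ne b?$ discard $b$. A sum discards $b$ if all summands do, and an identifier does if its body does.

For ABCd only, relabellings are taken to be surjective on $\mathcal B$. This is implicit in [5, Lemma 1], which states that a process discards whatever it cannot receive: apply that statement to $\mathbf 0[f]$. Example 2 shows that the convention is needed.

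The transitions of our system are the *derivations*, that is, the well-founded proof trees built from these rules. The *premises* of a derivation are its immediate subderivations. Let $t\in Tr^{s\bullet}$. If $\ell(t)\in\mathcal B!$, only a premise with a label in $\mathcal B!$ is *necessary*. Otherwise all premises are necessary. Necessary premises again lie in $Tr^{s\bullet}$.

If the source of $t$ is a parallel composition, then either $t$ ends with (Comm), or it has exactly one necessary premise, which has the label $\ell(t)$. Conversely:

**Lemma 1.** *Let $t\in Tr^{s\bullet}$ have source $P$. For each $Q$, some derivation with source $P|Q$ and label $\ell(t)$ has $t$ as its left premise and no other necessary premise. The mirror image holds as well.*

**Proof.** If $\ell(t)\notin\mathcal B!$, use (Par). Let $\ell(t)=b!$. In ABC use (Bro) or the extra rule, according to whether $Q$ admits $b?$. In ABCd use (Bro), as every process admits $b?$ or $b{:}$, for every $b$. This last fact follows by structural induction, first for guarded processes and then for all. The case $P[f]$ uses surjectivity. $\square$

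## 4 Five concurrency relations

**Synchrons.** Follow a branch of a derivation from the root. At each step write down the argument naming the operand entered, and finish with a *leaf* letter naming the axiom reached. The result is a *synchron* of the derivation. It is *active* if that axiom has the form $\alpha.P\xrightarrow{\alpha}P$, and *necessary* if the branch passes through necessary premises only. Write $a(u)$ for the set of active synchrons of $u\in Tr$, and $n(t)$ for the set of necessary synchrons of $t\in Tr^{s\bullet}$.

The following facts are immediate by induction on derivations. A derivation labelled by an action has an active synchron. Any other derivation has none, and is a loop. Moreover, $n(t)\neq\emptyset$ for $t\in Tr^{s\bullet}$, and $n(t)\cap a(t)\ne\emptyset$ for $t\in Tr^\bullet$.

**Words.** A *word* is a finite string of arguments, possibly followed by a leaf. Let $st(w)$ be $w$ with its dynamic arguments deleted. Define:

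- $v\leadsto w$ if $v=w$, or if $v=\sigma\,|_D\,x$ and $w=st(\sigma)\,|_D\,x$ for some $\sigma$, $x$ and $D\in\{\rm L,R\}$;
- $v\smile_d w$ if $v=\sigma\,|_D\,x$ and $w=\sigma\,|_{D'}\,y$ for some $\sigma,x,y$ and $D\ne D'$;
- $v\smile w$ if there are *witnesses* $v'\smile_d w'$ with $v'\leadsto v$ and $w'\leadsto w$.

**Observation 1.** Directly from these definitions:

- (a) For any argument $\iota$, we have $\iota v\smile_d\iota w$ iff $v\smile_d w$. For static $\iota$, also $\iota v\leadsto\iota w$ iff $v\leadsto w$.
- (b) If $v\smile_d w$, then both words begin with a static argument, or both begin with the same dynamic argument.
- (c) If $v\leadsto w$ and $v\neq w$, then $w$ begins with a static argument. If moreover $v=\iota v_0$ with $\iota$ dynamic, then $v_0\leadsto w$.

**Components.** For a synchron $\varsigma$, let $comp(\varsigma)$ be its longest prefix consisting of static arguments. Let $comp'(\varsigma)$ be this prefix with all letters other than $|_{\rm L}$ and $|_{\rm R}$ deleted.

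**Definition 3** ([5]). Put $t\smile^\bullet u$ iff $\varsigma\asymp\upsilon$ for all $\varsigma\in n(t)$ and $\upsilon\in a(u)$. For the *dynamic* concurrency relation, $\varsigma\asymp\upsilon$ means $\varsigma\smile\upsilon$. For the four *static* relations it means, respectively,
$$comp(\varsigma)\smile comp(\upsilon),\quad comp'(\varsigma)\smile comp'(\upsilon),\quad comp(\varsigma)\ne comp(\upsilon),\quad comp'(\varsigma)\ne comp'(\upsilon).$$
The first static relation is denoted $\smile^\bullet_s$.

**Lemma 2.** *In all five cases:*

1. *$|_D\,\varsigma\asymp|_{D'}\,\upsilon$ whenever $D\ne D'$;*
2. *for static $\iota$, we have $\iota\varsigma\asymp\iota\upsilon$ iff $\varsigma\asymp\upsilon$.*

**Proof.** First consider $\smile$, on arbitrary words. Part 1 is clear, and "if" in part 2 follows from Observation 1(a). For "only if", take shortest witnesses. They cannot begin with a common dynamic argument, since by (a) and (c) it could be dropped. So by (b) both begin with a static argument. This argument is $\iota$, because $\leadsto$ keeps a static first letter. Cancel it by (a).

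The four static cases follow. Indeed $comp(\iota\varsigma)=\iota\,comp(\varsigma)$ for static $\iota$, while $comp'(\iota\varsigma)$ equals $\iota\,comp'(\varsigma)$ for $\iota=|_D$ and $comp'(\varsigma)$ for the other static $\iota$. $\square$

## 5 The concurrency-based and coinductive accounts agree

### 5.1 The coinductive definition

If a path $\pi$ begins in a static process, all its states have the same outermost operator. For each argument $\iota$ of that operator, the *projection* $\pi_\iota$ is the path followed by operand $\iota$. Its transitions are the action-labelled premises for that operand, in their order of occurrence in $\pi$. During the other transitions of $\pi$ the operand does not change.

The one or two projections form the *decomposition* of $\pi$. The suffixes of $\pi_\iota$ are exactly the $\iota$-projections of the suffixes of $\pi$.

**Definition 4** ([6, 5]). *Coinductive $B$-justness* is the largest family $(J_B)$ of sets of paths, indexed by the blocking sets, such that for each $\pi\in J_B$:

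- **(J1)** if $\pi$ is finite, each action or emission admitted by its last state is in $B$;
- **(J2)** if $\pi$ begins in $P|Q$, it decomposes into a path in $J_C$ and a path in $J_D$, for some $C,D\subseteq B$ such that $\tau\in B$ or $C\cap\bar D=\emptyset$;
- **(J3)** if $\pi$ begins in $P\backslash L$, it decomposes into a path in $J_{B\cup L\cup\bar L}$;
- **(J4)** if $\pi$ begins in $P[f]$, it decomposes into a path in $J_{f^{-1}(B)}$;
- **(J5)** all suffixes of $\pi$ are in $J_B$.

The largest family exists, since these conditions are preserved by unions.

### 5.2 Removing the outermost operator

Fix any of the five concurrency relations. Write $a(\pi)$ for the set of active synchrons of the transitions of $\pi$.

**Lemma 3.** *Let $t\in Tr^{s\bullet}$ and $\pi$ start in the same static process. Then $t$ survives $\pi$ iff each necessary premise $t_\iota$ of $t$ survives the corresponding projection $\pi_\iota$.*

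**Proof.** We have $n(t)=\bigcup_\iota\iota\,n(t_\iota)$, taken over the necessary premises, and $a(\pi)=\bigcup_\kappa\kappa\,a(\pi_\kappa)$, taken over the projections. Consider $\iota\varsigma\in n(t)$ and $\kappa\upsilon\in a(\pi)$. If $\iota\ne\kappa$, these arguments are the two sides of a parallel composition, so $\iota\varsigma\asymp\kappa\upsilon$ by Lemma 2(1). If $\iota=\kappa$, then $\iota\varsigma\asymp\kappa\upsilon$ iff $\varsigma\asymp\upsilon$, by Lemma 2(2). $\square$

**Lemma 4.** *Let $t$ survive a path $\pi$ that begins in a non-static process and has a first transition $u$. Then the concurrency relation is the dynamic one, and $t$ and $u$ both end with* (Dyn)*, for the same argument. If $t_0$ and $u_0$ are their premises, then $t_0$ survives the path $\pi_0$ obtained from $\pi$ by replacing $u$ and its source with $u_0$ and its source.*

**Proof.** Pick $\varsigma\in n(t)$ and $\upsilon\in a(u)$. Neither begins with a static argument. So $comp$ and $comp'$ are empty on both, and $\varsigma\asymp\upsilon$ is possible only for the dynamic relation. By Observation 1(c) the two words are their own witnesses, so $\varsigma\smile_d\upsilon$. By (b) they begin with the same dynamic argument $\iota$. Hence $t$ and $u$ end as claimed. As $u_0$ has the same target as $u$, the sequence $\pi_0$ is a path.

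Since $\upsilon$ contains a letter $|_D$, the derivation $u$ arises by applications of (Dyn) from a derivation with a static source, and hence a static target. These applications keep the target. So all states of $\pi$ after the first are static.

Now let $\varsigma_0\in n(t_0)$ and $\omega\in a(\pi)$, so that $\iota\varsigma_0\smile\omega$. By (c), $\iota\varsigma_0$ is its own witness. By (a) and (b), the other witness is a word $\iota\omega_0\leadsto\omega$ with $\varsigma_0\smile_d\omega_0$.

- If $\omega$ belongs to $u$, it begins with $\iota$, so $\omega=\iota\omega_0$ by (c). Then $\omega_0$ is the corresponding synchron of $u_0$, and $\varsigma_0\smile\omega_0$.
- If $\omega$ belongs to a later transition, it begins with a static argument. Then $\omega_0\leadsto\omega$ by (c), so $\varsigma_0\smile\omega$.

These two cases account for all of $a(\pi_0)$. $\square$

### 5.3 Agreement

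**Theorem 1.** *For each of the five algebras, each of the five concurrency relations and each blocking set $B$, a path is $B$-just iff it is coinductively $B$-just.*

**Proof.** *"Only if".* Say that a property holds for *almost all* suffixes of $\pi$ if it holds for all suffixes of some suffix of $\pi$. Two such properties hold jointly for almost all suffixes. A property of almost all suffixes of $\pi_\iota$ holds for the $\iota$-projections of almost all suffixes of $\pi$. Define the blocking set
$$E(\pi)=Rec\cup\{\ell\mid\text{almost all suffixes of }\pi\text{ are survived by some derivation labelled }\ell\}.$$
The derivations for different suffixes need not be related in any way.

If $\pi$ is $B$-just, then $E(\pi)\subseteq B$. So it suffices to check (J1)–(J5) for the family of sets $\{\pi\mid E(\pi)\subseteq B\}$. Assume $E(\pi)\subseteq B$.

- (J1) The last state of a finite path is a suffix, and is survived by every derivation in $Tr^{s\bullet}$ that leaves it. Hence all actions and emissions it admits are in $E(\pi)$.
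- (J2) Let $\pi_1,\pi_2$ be the projections, and take $C=E(\pi_1)$ and $D=E(\pi_2)$. Lemmas 1 and 3 give $C,D\subseteq E(\pi)$. Suppose $c\in C$ and $\bar c\in D$. For almost all suffixes of $\pi$, the two projections are survived by derivations labelled $c$ and $\bar c$. By Lemma 3 their combination under (Comm) survives the suffix. So $\tau\in E(\pi)\subseteq B$.
- (J3) For the projection $\pi'$, rule (Res) and Lemma 3 give $E(\pi')\setminus(L\cup\bar L)\subseteq E(\pi)$. So $E(\pi')\subseteq B\cup L\cup\bar L$.
- (J4) Likewise, (Rel) gives $f(E(\pi'))\subseteq E(\pi)$. So $E(\pi')\subseteq f^{-1}(B)$.
- (J5) Passing to a suffix does not change $E$.

*"If".* By (J5) it suffices to prove the following, for all $t$, $\pi$ and $B$:

> $(\ast)$ If $t$ survives $\pi$, and some suffix of $\pi$ is in $J_B$, then $\ell(t)\in B$.

We use structural induction on $t$. If $\pi$ has no transitions, it is its own only suffix, and (J1) applies. Otherwise we distinguish cases on its first state.

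- *The state is not static.* Take $t_0$ and $\pi_0$ from Lemma 4. By (J5), $\pi$ has a suffix in $J_B$ that starts after its first transition. This is also a suffix of $\pi_0$. By induction, $\ell(t)=\ell(t_0)\in B$.
- *The state is $P|Q$.* Apply (J2) to the given suffix. It shows that the projections of $\pi$ have suffixes in $J_C$ and $J_D$, with $C$ and $D$ as in (J2). By Lemma 3 and induction, a necessary left premise of $t$ has its label in $C$, and a necessary right premise has its label in $D$. If there is only one necessary premise, then $\ell(t)\in C\cup D\subseteq B$. Otherwise $t$ ends with (Comm), so $C\cap\bar D\ne\emptyset$, and $\ell(t)=\tau\in B$.
- *The state is $P\backslash L$.* In the same way, (J3) puts the label of the premise in $B\cup L\cup\bar L$. This label is $\ell(t)$, and (Res) excludes $L\cup\bar L$.
- *The state is $P[f]$.* In the same way, (J4) puts the label of the premise in $f^{-1}(B)$. So $\ell(t)\in B$. $\square$

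As Definition 4 mentions no concurrency relation, all five relations have the same just paths.

**Example 2.** Suppose ABCd allowed a relabelling $f$ with $b\notin f(\mathcal B)$. Then $\mathbf 0[f]$ would neither receive nor discard $b$, and $b!.\mathbf 0\,|\,\mathbf 0[f]$ would admit no action. Its one-state path would be $Rec$-just. By (J2) and (J1) it would not be coinductively $Rec$-just. So the convention of Section 3 cannot be dropped.

## 6 Closure and feasibility

Residuals were not needed above. Their existence follows from the same lemmas, for a whole finite path at once.

**Proposition 1.** *Let $t$ survive a finite path $\pi$. Then some derivation $t'$ leaving the last state of $\pi$ satisfies $\ell(t')=\ell(t)$ and $st(n(t'))=st(n(t))$. For the static relations one can take $n(t')=n(t)$.*

**Proof.** By induction on $t$. If $\pi$ has no transitions, take $t'=t$. Otherwise, if its first state is not static, apply the induction hypothesis to $t_0$ and $\pi_0$ from Lemma 4. This case does not arise for the static relations.

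If the first state is static, Lemma 3 lets us apply the induction hypothesis to each necessary premise and its projection. Reassemble the results by (Comm), (Res) or (Rel) if $t$ ends with that rule, and by Lemma 1 otherwise. $\square$

**Corollary 1.** *Each of the five relations yields an LTSC.*

**Proof.** Note that $v\smile w$ implies $st(v)\ne st(w)$, since this holds for $\smile_d$ and $\leadsto$ preserves $st$. In particular, each of the five relations $\asymp$ is irreflexive.

Let $t\in Tr^\bullet$. Take $t'=t$ for condition 1 of Definition 2, and $t'$ from Proposition 1 for condition 2. Choose $\upsilon\in n(t')\cap a(t')$. Some $\varsigma\in n(t)$ has $st(\varsigma)=st(\upsilon)$, and in the static cases even $\varsigma=\upsilon$. So $\varsigma\asymp\upsilon$ fails, and $t'$ affects $t$. $\square$

The *type* of $t\in Tr^{s\bullet}$ is the set of transitions that affect it. Under $\smile^\bullet_s$ it depends only on the set $comp(n(t))$. The words in this set are branches of the finite tree formed by the outermost static operators of the source of $t$. Hence *under $\smile^\bullet_s$ only finitely many types occur at each state*, even with infinitary choice.

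Feasibility now follows by the usual scheduling argument; cf. [1] and [5, Theorem 1].

**Corollary 2.** *If $Em\subseteq B$, every finite path extends to a $B$-just path.*

**Proof.** By Theorem 1 we may use $\smile^\bullet_s$. For each state, list one representative of each type among its outgoing transitions in $Tr^\bullet$ with a label outside $B$. Run through the pairs $(k,m)\in\mathbb N^2$, visiting each infinitely often.

At a visit, suppose that the current path has a state at position $k$, that this state has an $m$-th representative, and that this representative survives the current path from position $k$ on. Then append a transition that affects it, using Corollary 1. Otherwise do nothing.

No representative survives a suffix of the limit path. So neither does any transition in $Tr^{s\bullet}$ with a label outside $B$. $\square$

This argument works in any LTSC where each such list is countable.

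## 7 Abstract paths

A *step* is the triple of source, label and target of a derivation. Replacing the derivations in a path $\pi$ by their steps gives an *abstract path* $\widehat\pi$, of which $\pi$ is a *concretisation*. A *decomposition* of an abstract path is obtained by decomposing one of its concretisations and abstracting the result. It need not be unique. With this reading, Definition 4 applies to abstract paths, as it originally did in [6].

In this section we use $\smile^\bullet_s$. A derivation *survives* an abstract path if it survives all its concretisations.

**Theorem 2** ([5, Proposition 13 and Theorem 4]). *For an abstract path $\rho$ and a blocking set $B$, the following are equivalent:*

1. *$\rho$ has a $B$-just concretisation;*
2. *$\rho$ is coinductively $B$-just;*
3. *every derivation that survives a suffix of $\rho$ has its label in $B$.*

**Proof.** $1\Rightarrow2$. The family of sets $\{\widehat\pi\mid\pi\in J_B\}$ inherits (J1)–(J5) from the family $(J_B)$ on concrete paths. Now use Theorem 1.

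$2\Rightarrow3$. The induction for $(\ast)$ applies to abstract paths, by the following three remarks.

- A decomposition of a suffix of $\rho$, when $\rho$ begins in a static process, extends to a decomposition of $\rho$: choose arbitrary derivations for the earlier steps.
- Let $t$ survive $\rho$, and let $\rho_\iota$ be part of any decomposition of $\rho$. A premise can be exchanged for any other derivation of the same step. So every concretisation of $\rho_\iota$ is a projection of a concretisation of $\rho$. By Lemma 3, a necessary premise $t_\iota$ survives $\rho_\iota$.
- In the non-static case, apply Lemma 4 to one concretisation of $\rho$, obtaining $t_0$ and $\pi_0$. Every concretisation of $\widehat{\pi_0}$ becomes one of $\rho$ when the same instance of (Dyn) is applied to its first transition. So by Lemma 4, $t_0$ survives $\widehat{\pi_0}$.

$3\Rightarrow1$. Only countably many types $T$ occur at the states of $\rho$. Let $I_T$ be the set of positions of those steps of $\rho$ that have a derivation in $T$. The infinite sets among the $I_T$ have pairwise disjoint infinite subsets: visit each such $T$ infinitely often, each time reserving an unused position. Hence there is a concretisation $\pi$ that takes a transition from $T$ infinitely often whenever $I_T$ is infinite.

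Let $t$, of type $T$, survive a suffix of $\pi$. Then $I_T$ is finite. Choose a state of that suffix beyond all steps in $I_T$. By Proposition 1, a derivation with the label and type of $t$ leaves this state. It survives the rest of $\rho$, so $\ell(t)\in B$. $\square$

**The original definition for CCSS.** In [3], Definition 4 is split into two coinductive definitions on abstract paths.

Being *$Y$-signalling*, for $Y\subseteq\mathcal S$, is defined by the five clauses for emitted signals only. Thus (J1) requires $s\in Y$ whenever the last state admits $\bar s$, (J2) has no disjointness condition, and (J3) uses $Y\cup(L\cap\mathcal S)$.

Being *$Y$-just in the sense of* [3], for $Y\subseteq Act$, is defined by the five clauses for actions only. Here (J2) asks for a decomposition into an $X$-just, $X'$-signalling path and a $Z$-just, $Z'$-signalling path, with $X,Z\subseteq Y$. Unless $\tau\in Y$, a case added in [5], it requires $X\cap\bar Z=X\cap Z'=X'\cap Z=\emptyset$.

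**Corollary 3.** *An abstract CCSS path satisfies the conditions of Theorem 2 iff it is $(\bar B\cap\mathcal S)$-signalling and $(B\cap Act)$-just in the sense of* [3].

**Proof.** "Only if". Index the coinductively $B$-just abstract paths by $\bar B\cap\mathcal S$, taking unions over equal indices. This family satisfies the signalling clauses. Indexed instead by $B\cap Act$, they satisfy the justness clauses. In (J2) take $X=C\cap Act$, $X'=\bar C\cap\mathcal S$, $Z=D\cap Act$ and $Z'=\bar D\cap\mathcal S$. The three disjointness conditions then follow from $C\cap\bar D=\emptyset$.

"If". Run the induction for $(\ast)$ on abstract paths twice. The first run concerns emissions, whose premises are all emissions. It shows that if a derivation labelled $\bar s$ survives a path with a $Y$-signalling suffix, then $s\in Y$.

The second run concerns actions and $Y$-just suffixes. Its only new case is (Comm) with premises labelled $s$ and $\bar s$. There the first run and the induction hypothesis put $s$ in $X\cap Z'$ or in $X'\cap Z$, so $\tau\in Y$. Together the two runs give condition 3 of Theorem 2. $\square$

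Every path is $\mathcal S$-signalling, so for $Em\subseteq B$ the signalling requirement is void.

## 8 Conclusion

The agreement theorem of [5] follows from two facts about the outermost operator of a process. For a static operator, survival can be tested on the operands. A dynamic operator can be removed from the start of a path that a derivation survives. One coinduction and one induction then suffice. No residuals, inductive characterisation of a concurrency relation, or comparison between the five relations is required.

Several ingredients have precedents. The static cases of our induction follow the proof of [5, Theorem 3], which also establishes the other direction by checking (J1)–(J5). The reading of $B$ as a bound on what is eventually always enabled but never taken occurs in [6, Appendix E] and in [3]. There it concerns *abstract transitions*, which identify derivations across states. The set $E(\pi)$ applies this idea to labels alone, which makes the identification unnecessary. This use of $E(\pi)$, and the combination of Lemma 4 with the hypothesis $(\ast)$, are the steps we believe to be new.

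Later work [8, 9] defines residuals by inductive rules and builds a justness-preserving bisimilarity on them. That equivalence needs to know which later transition continues a given one. The proof above shows that comparing the definitions of justness does not need this information.
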